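\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\inv}{^{\langle-1\rangle}}
\title{\bf The limits of the polynomial method:\\ classical and free convolution together are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Free convolution can be carried out symbolically on algebraic generating functions, and classical convolution on D-finite ones. Rao and Edelman asked for a class of generating functions on which both can be carried out effectively. We prove that there is no such class in which equality can be decided. The zero test is already undecidable for the series in one variable obtained from $x$ and $e^x$ by field operations, Hadamard products and reversion.

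The obstruction occurs for actual random matrices. Start with algebraic Hermitian and unitary matrices, and allow M\"obius maps, direct sums, free products and Kronecker products. No algorithm decides whether the limiting eigenvalue distribution of the result is uniform on the circle.

The proof builds the Jacobi theta series from these operations and encodes Hilbert's tenth problem in sumsets and intersections of the squares. The arithmetic it needs is proved here by Pad\'e approximation.
\end{abstract}

\section{Introduction}

We show that the polynomial method of Rao and Edelman \cite{RE} cannot be extended to cover classical convolution if it is still to recognize when two answers agree. A small example shows what is involved. In MATLAB, set
\begin{small}
\begin{verbatim}
   B = diag(sign(randn(N,1))); [Q,~] = qr(randn(N)); A = B + Q*B*Q';
   S = kron(A,eye(N)) + kron(eye(N),A);   P = kron(A,A);
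\end{verbatim}
\end{small}
The limiting eigenvalue distribution of ${\bf A}$ is a free convolution of two Bernoulli laws. It is the arcsine law, whose Stieltjes transform is a root of $(z^2-4)m^2-1$. The limits for ${\bf S}$ and ${\bf P}$ are the classical additive and multiplicative convolutions of two arcsine laws. These happen to be equal: both are symmetric, with even moments $\binom{2n}{n}^2$.

Their Stieltjes transform is an elliptic integral, so no bivariate polynomial encodes it. It is D-finite, however, and a computer algebra system can certify the coincidence. If we now add a randomly rotated matrix to ${\bf S}$, the algorithms for D-finite series cease to apply as well.

Rao and Edelman analyze this difficulty in \cite[Section 9.2]{RE}. Classical convolutions require closure under the Cauchy and Hadamard products. Free convolutions require closure under sums, Cauchy products and reversion, and the changes of variable between the Stieltjes, R and S transforms involve quotients. They pose the problem of finding a class in which both kinds of computation are effective. We answer it in the negative.

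\subsection{Effective classes and the extended calculator: Definitions and results}

\begin{definition}[Effective class]
The \emph{five operations} on power series are sum, product, quotient (when it is a power series), Hadamard product $\odot$, and reversion (compositional inversion). A class of series closed under them is \emph{effective} if its members have finite descriptions, the operations can be carried out on descriptions by algorithms, and an algorithm decides whether a description represents $0$.
\end{definition}

Let $\K\subset\Q[[x]]$ be the smallest class that contains $\Q$, $x$ and $e^x$ and is closed under the five operations. The series $e^x$ is the exponential moment generating function of a point mass. We write $\N=\{0,1,2,\dots\}$.

\begin{theorem}\label{th:series}
For every recursively enumerable set $E\subset\N$ there are $g,h\in\K$, with zero constant terms, and an integer $C\ge1$ such that the series
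\begin{equation}\label{eq:ft}
f_t=(x^{2t}g)\odot h\odot\frac{x^{(t+2)^C}}{1-x}
\end{equation}
is nonzero if and only if $t\in E$. Consequently, no effective class contains $\Q$, $x$ and $e^x$.
\end{theorem}

The last assertion follows by taking $E$ nonrecursive. The theorem depends on mixing the two theories. Without quotients and reversion every series obtained is D-finite \cite{Stanley}. Without Hadamard products every series obtained is differentially algebraic. In both cases there is a zero test \cite{Stanley,DL84,vdH}.

One might hope to escape Theorem \ref{th:series} by keeping only the series that come from probability distributions, and by starting from algebraic ones. The second theorem shows that this does not help. We call a distribution on $\R$ or on the unit circle $\T$ \emph{algebraic} if its Stieltjes transform is algebraic over $\Q(z)$.

\begin{definition}[Extended calculator]\label{def:calc}
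An \emph{expression} is a finite tree. Its leaves are algebraic distributions on $\R$ or $\T$, realized by diagonal Hermitian or unitary matrices. Each other node applies one of the following operations.
\begin{itemize}
\item[(M)] A M\"obius map with coefficients in $\Q(i)$ that carries $\R\cup\{\infty\}$ or $\T$ onto one of these two circles. The limiting law must have no atom at the pole.
\item[(D)] The direct sum ${\rm diag}({\bf A},{\bf B})$ of two Hermitian or two unitary matrices of equal size.
\item[(F)] The free product ${\bf U}\,{\bf Q}{\bf V}{\bf Q}^*$ of two unitary matrices, with ${\bf Q}$ an independent Haar unitary.
\item[(K)] The Kronecker product ${\bf A}\otimes{\bf B}$ of two Hermitian or two unitary matrices.
\end{itemize}
Sizes are matched by repeating blocks. The \emph{output} is the limiting eigenvalue distribution at the root.
\end{definition}

Operations (M), (D) and (F) are those of the random matrix calculator in \cite{RE}, with unitary matrices admitted alongside Hermitian ones. The new operation (K) is classical multiplicative convolution.

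\begin{theorem}\label{th:matrices}
For every recursively enumerable $E\subset\N$ there is an algorithm that produces from $t\in\N$ an expression whose output is the uniform distribution on $\T$ if and only if $t\notin E$. Hence equality of outputs of the extended calculator is undecidable.
\end{theorem}

The leaves we use have rational densities, with one exception derived from the Catalan series. The proof also shows that no computable function of an expression bounds the index of the first nonzero moment of a nonuniform output.

\subsection{Relation to earlier work}

On the free side, algebraicity is now known to survive arbitrary self-adjoint polynomials in free variables \cite{SS,Anderson}. On the symbolic side, zero tests exist for differentially algebraic series \cite{DL84,vdH} and for several classes defined by a product rule \cite{Clemente}. Both the algebraic and the constructibly D-finite series of \cite{BR}, which are suggested in \cite{RE} as a candidate, are differentially algebraic.

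The known negative results have a different source. Richardson's theorem \cite{Rich} uses the absolute value. Denef and Lipshitz \cite{DL89} treat other questions about differential equations, such as the radius of convergence. A product of two free groups has undecidable subgroup membership \cite{Mih}, but exploiting this requires reusing the same variables in several places. Here each operation sees only a one-variable distribution or series.

Our encoding meets a form of B\"uchi's problem, which asks whether a monic quadratic with many consecutive square values must be a square. Vojta \cite{Vojta} deduced this from the Bombieri--Lang conjecture, and Xiao \cite{Xiao} announced a proof. Wu \cite{Wu} points out gaps in that proof and gives another, based on a recently announced $abc$ inequality. Wu's theorem would imply our Theorem \ref{th:pell}. We prove the special case we need directly, so nothing here depends on those papers. The method is that of the Chudnovskys \cite{Chud}, in the non-diagonal form used by Fischler and Rivoal \cite{FR} for digits of values of $G$-functions. We adapt it to a quadratic base by using multipliers invariant under $z\mapsto1/z$.

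\subsection{Outline}

Section \ref{sec:transforms} records the transforms. Section \ref{sec:theta} shows that $\K$ contains the theta series, and Section \ref{sec:pell} proves the arithmetic input. We prove Theorem \ref{th:series} in Section \ref{sec:sets}. In Section \ref{sec:calc} we simulate the five operations on the calculator and deduce Theorem \ref{th:matrices}. Open problems are listed in Section \ref{sec:open}.

\section{Transform representations}\label{sec:transforms}

We write $D=x\,d/dx$ and denote the reversion of $f$ by $f\inv$. For a distribution $\mu$ on $\T$ put
\[
\psi_\mu(w)=\sum_{n\ge1}w^n\int\zeta^n\,d\mu(\zeta),\qquad \varphi_\mu(w)=\psi_\mu(w)/w.
\]
Then $\mu$ is uniform exactly when $\psi_\mu=0$. For series $f,g$ with zero constant terms and nonzero linear terms, define $f\boxtimes g$ by
\begin{equation}\label{eq:box}
(f\boxtimes g)\inv(y)=\frac{1+y}{y}\,f\inv(y)\,g\inv(y).
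\end{equation}
Note that $f(ax)\boxtimes g(bx)=(f\boxtimes g)(abx)$, and likewise for $\odot$. Finally, let $b_a(w)=(w+a)/(1+aw)$ for $-1<a<1$, and let $\gamma^*\varphi=\gamma'\cdot(\varphi\circ\gamma)$.

\begin{proposition}\label{prop:laws}
Let two independent unitary matrices have limiting laws $\mu$ and $\nu$.
\begin{enumerate}
\item Operation {\rm(D)} gives $\frac12(\psi_\mu+\psi_\nu)$, and {\rm(K)} gives $\psi_\mu\odot\psi_\nu$.
\item Operation {\rm(F)} gives $\psi_\mu\boxtimes\psi_\nu$, if both first moments are nonzero.
\item The M\"obius map $b_a$ replaces $\varphi_\mu$ by $b_{-a}^*\varphi_\mu+a/(1-aw)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first statement is immediate, and the second is Voiculescu's theorem \cite{V87,V91}. For the third, integrate the identity
\[
\frac{b_a(\zeta)}{1-wb_a(\zeta)}=\frac a{1-aw}+b_{-a}'(w)\,\frac{\zeta}{1-b_{-a}(w)\zeta}.\qedhere
\]
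\end{proof}

\section{Operations on differentially algebraic series}\label{sec:theta}

The class $\K$ contains all rational series, and also $\log(1+x)=(e^x-1)\inv$. Hadamard multiplication by $\sum nx^n$ and by $\sum x^n/n$ shows that it is closed under $D$, and under $D^{-1}$ on series without constant term. It is therefore closed under differentiation.

A series is \emph{differentially algebraic} if it satisfies a nontrivial polynomial differential equation over $\Q(x)$. This property is preserved by field operations, integration, composition and reversion \cite{vdH}. Composition is not one of the five operations, but on such series it can be recovered from them.

\begin{lemma}\label{lem:comp}
Let $f,g\in\K$ be differentially algebraic, with $g(0)=0$ and $g'(0)\ne0$. Then $f\circ g\inv$ and $f\circ g$ belong to $\K$.
\end{lemma}

\begin{proof}
We begin with the argument of Kolchin's primitive element theorem \cite{Kolchin}. Let $y$ be a differential indeterminate and put $s=g+yf$. The derivatives of $s$ are algebraically dependent over $\Q(x,y,y',\dots)$. Choose a relation
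\[
A(x,y,y',\dots;s,s',\dots,s^{(r)})=0
\]
with $r$ minimal, and then of minimal degree in $s^{(r)}$. Let $A_1$ and $A_2$ be the partial derivatives of the polynomial $A$ in the slots of $y^{(r)}$ and $s^{(r)}$, evaluated at $s$. They are differential polynomials in $y$ over $\Q[[x]]$, and $A_2\ne0$ by minimality. Differentiating the relation with respect to $y^{(r)}$ gives $A_1+fA_2=0$.

Choose $p\in x^2\Q[x]$ such that $yA_2$ does not vanish at $y=p$. This is possible because, for $p=\sum_{i=2}^{n+2}c_ix^i$, the vector $(p,p',\dots,p^{(n)})$ is an invertible $\Q(x)$-linear function of $(c_i)$. Then $f$ is a rational function of $x$ and the derivatives of $\sigma=g+pf$.

Now $\xi=\sigma\inv$ lies in $\K$, and each $\sigma^{(i)}\circ\xi$ is a rational function of $x$ and the derivatives of $\xi$. Hence $f\circ\xi\in\K$, and so $g\circ\xi=x-p(\xi)\,(f\circ\xi)\in\K$. Reverting this series gives $\sigma\circ g\inv\in\K$. Therefore
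\[
f\circ g\inv=\frac{\sigma\circ g\inv-x}{p(g\inv)}\in\K.
\]
Replacing $g$ by $g\inv$ gives the other assertion.
\end{proof}

In particular $e^f\in\K$ whenever $f\in\K$ is differentially algebraic and $f(0)=0$. If $f'(0)=0$, write $e^f=e^{f+x}e^{-x}$.

\begin{theorem}\label{th:theta}
Let $\theta(x)=\sum_{n\in\Z}x^{n^2}$. Then $\theta(x^c)\in\K$ for every integer $c\ge1$.
\end{theorem}

\begin{proof}
Let $K(X)=\sum\binom{2n}n^2X^n$, the series of our opening example. By Jacobi's formulas \cite[Chapter 2]{BB}, the series $X(q)=q-8q^2+\cdots$, which is one sixteenth of the squared elliptic modulus, satisfies
\[
K(X(q))=\theta(q)^2,\qquad q\,\frac{dX}{dq}=X(1-16X)K(X)^2.
\]
We have $(1-4x^c)^{-1/2}=\exp D^{-1}\bigl(2cx^c/(1-4x^c)\bigr)\in\K$. Its Hadamard square is the D-finite series $K_c=K(x^c)$. Hence $\K$ contains the differentially algebraic series
\[
K_c^{1/2}=\exp\Bigl(\tfrac12D^{-1}\frac{DK_c}{K_c}\Bigr),\qquad
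q_c=x\exp D^{-1}\Bigl(\frac1{(1-16x^c)K_c^2}-1\Bigr).
\]
Jacobi's formulas give $X(q_c^c)=x^c$ and $\theta(q_c^c)=K_c^{1/2}$. Thus $\theta(x^c)=K_c^{1/2}\circ q_c\inv$, and Lemma \ref{lem:comp} applies.
\end{proof}

\section{Squares and Pell numbers}\label{sec:pell}

Put $\beta=7+4\sqrt3$ and $U_k=\beta^k+\beta^{-k}$. These are integers, and $U_k^2=U_{2k}+2$. The aim of this section is to recognize the pair $(U_{2k},U_k)$ by asking that finitely many linear combinations be squares.

\subsection{Distance to the nearest integer}

\begin{lemma}\label{lem:pade}
There are integers $m_0,L_0\ge1$ with the following property. If $m\ge m_0$ and $k\ge L_0m$ are integers, then no integer $a$ satisfies
\[
\bigl|a-\beta^k\sqrt{1+4\beta^{-m}}\bigr|\le\beta^{-k/2}.
\]
\end{lemma}

\begin{proof}
Suppose that $a$ exists. Put
\[
\zeta=\beta^{-m},\qquad L=\lfloor k/m\rfloor,\qquad g=\lfloor L/20\rfloor,\qquad I=\lfloor g/4\rfloor,
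\]
so that $\zeta^{-L}\le\beta^k<\zeta^{-L-1}$. The letter $C$ denotes absolute constants. We take $L$ large and $\zeta$ small. The series $\sigma(z)=\sqrt{1+4z}$ has integer coefficients, the $l$-th of size at most $4^l$. Let $y=z+1/z$.

\emph{Step 1: a gap.} By Siegel's lemma, $n$ homogeneous linear equations in $2n$ unknowns, with integer coefficients bounded by $H$, have a nonzero integer solution bounded by $2nH$. Taking $n=2g+1$, we find a nonzero $q\in\Z[y]$, of degree at most $4g+1$ and with coefficients bounded by $C^L$, such that
\[
q(y)\sigma(z)=P(z)+T(z),\qquad \deg P<L-g,\qquad \operatorname{ord}T>L+g.
\]
Here $P\in\Z[z,1/z]$ and $T\in\Z[[z]]$. The lowest term of $q\sigma$ belongs to $P$, so $P\neq0$.

\emph{Step 2: differentiation preserves the gap.} Write $\partial=d/dy=(z-1/z)^{-1}z\,d/dz$, and put
\[
\Delta=(y^2-4)(4y+17)=(z-1/z)^2(1+4z)(1+4/z).
\]
For $0\le i\le I$ define
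\[
q_i=\frac{\Delta^i}{i!}\,\partial^iq,\qquad
P_i=\frac{\Delta^i}{i!}\,\sigma\,\partial^i(P/\sigma),\qquad
T_i=\frac{\Delta^i}{i!}\,\sigma\,\partial^i(T/\sigma).
\]
Then $q_i\sigma=P_i+T_i$. The polynomial $q_i\in\Z[y]$ has degree at most $5g$ and coefficients bounded by $C^L$. The operator
\[
u\longmapsto\sigma\,\partial(u/\sigma)=\frac1{z-1/z}\Bigl(zu'-\frac{2zu}{1+4z}\Bigr)
\]
raises the order of a pole by at most $2$ at $z=\pm1$, and by at most $1$ at $z=-1/4$. It lowers the degree at infinity and raises the order at $0$, each by at least $1$. Thus $P_i$ is a Laurent polynomial, and
\[
\deg P_i\le\deg P+2i<L-g/2,\qquad \operatorname{ord}T_i\ge\operatorname{ord}T-2i>L+g/2.
\]
So $P_i$ and $T_i$ are the head and the tail of $q_i\sigma$. In particular their coefficients are integers, and that of $z^l$ is bounded by $C^L4^l$.

\emph{Step 3: small integers.} The conjugate of $\beta$ is $1/\beta$, and $y(\zeta)=U_m$. Hence
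\begin{align*}
n_i&=q_i(U_m)\,a-\beta^kP_i(\zeta)-\beta^{-k}P_i(1/\zeta)\\
&=q_i(U_m)\bigl(a-\beta^k\sigma(\zeta)\bigr)+\beta^kT_i(\zeta)-\beta^{-k}P_i(1/\zeta)
\end{align*}
is a rational integer. The three terms in the last line are bounded by $C^L\zeta^{L/2-5g}$, $C^L\zeta^{g/2-1}$ and $C^L\zeta^{g/2}$. For large $L$ each exponent is at least $L/50$. If $\zeta$ is below a suitable absolute constant, it follows that $n_i=0$ for $0\le i\le I$.

\emph{Step 4: a Wronskian.} For $z>0$, with positive square roots, let
\[
F_1=q(y),\qquad F_2=P(z)/\sigma(z),\qquad F_3=P(1/z)/\sigma(1/z).
\]
These are linearly independent, because none of $1+4z$, $1+4/z$ and their product is a square in $\mathbb C(z)$. Their Wronskian $W$ with respect to $\partial$ is therefore nonzero.

Since $\partial$ and $\Delta$ are invariant under $z\mapsto1/z$, we have $n_i=\Delta(\zeta)^i(\partial^i\Phi)(\zeta)/i!$, where
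\[
\Phi=aF_1-\beta^k\sigma(\zeta)F_2-\beta^{-k}\sigma(1/\zeta)F_3.
\]
Thus $\Phi$ vanishes to order at least $I+1$ at $\zeta$, and $W$ vanishes there to order at least $I-1$. Consider
\[
\Omega=\det\bigl(q_i(y),\,P_i(z),\,P_i(1/z)\bigr)_{i=0,1,2}=\tfrac12\Delta^3\sigma(z)\sigma(1/z)\,W.
\]
This is a nonzero element of $\Z[z,1/z]$, and the absolute values of its coefficients sum to at most $C^L$. It vanishes to order at least $I-1$ at $\zeta$, and hence at the conjugate $1/\zeta$. Its Mahler measure is therefore at least $\zeta^{-(I-1)}$ and at most $C^L$. Since $I-1\ge L/100$ for large $L$, this is impossible for small $\zeta$.
\end{proof}

\subsection{B\"uchi's condition on Pell numbers}

\begin{theorem}\label{th:pell}
There is an integer $M$ such that the following holds for all large $R$. Let $j<2k$ be positive multiples of $R$. Then the numbers
\[
U_{2k}+2\ell U_j+\ell^2+2,\qquad \ell=1,\dots,M,
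\]
are all squares if and only if $j=k$.
\end{theorem}

\begin{proof}
Take $n=2L_0$ and $M=n+1$. The numbers are $a(\ell)^2$, where $a(t)=(U_k^2+2tU_j+t^2)^{1/2}$. If $j=k$, then $a(\ell)=U_k+\ell$. If $j<k$, then $U_k<a(1)<U_k+1$. Suppose that $j>k$ and that every $a(\ell)$ is an integer. Put $m=2k-j\ge R$.

If $k\ge L_0m$, we use $0<a(2)^2-\beta^{2k}(1+4\beta^{-m})<11$. This contradicts Lemma \ref{lem:pade} for large $R$.

If $k<L_0m$, we use finite differences. Write $a(t)^2=(t+r_1)(t+r_2)$ with $0<r_1<r_2$. Then $r_1r_2=U_k^2$ and $r_1\ge U_k^2/(2U_j)\ge\beta^m/4$. The Stieltjes transform of the semicircle law gives
\[
a(t)=t+U_j-\frac1\pi\int_{r_1}^{r_2}\frac{\sqrt{(s-r_1)(r_2-s)}}{t+s}\,ds.
\]
Bounding the square root by $\sqrt{sr_2}$, we obtain for $t>0$
\[
0<|a^{(n)}(t)|\le n!\,r_2^{1/2}r_1^{1/2-n}=n!\,U_kr_1^{-n}\le2\cdot4^n\,n!\,\beta^{-k}.
\]
The right side is less than $1$ for large $R$. But the $n$-th difference of $a(1),\dots,a(n+1)$ is an integer, and it equals $a^{(n)}(t)$ for some $t>0$.
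\end{proof}

\section{Class of constructible sets}\label{sec:sets}

On series with nonnegative coefficients, the Cauchy product forms the sumset of the supports and the Hadamard product forms their intersection. A sum does not remember its summands. To encode several unknowns we therefore store them as digits of one integer, written next to a much larger ``marker'' that records the base.

\subsection{Preliminaries}

Intervals in this section are intervals of integers, and $\Sq$ is the set of squares.

\begin{definition}[Constructible set]
A subset of $\N$ is \emph{constructible} if it is the support of a series $f$ with nonnegative coefficients such that $f(x^c)\in\K$ for every $c\ge1$. A sequence of sets $(S_k)_{k\ge1}$ is \emph{constructible} if $\bigcup_{R\mid k}S_k$ is constructible for all multiples $R$ of some $R_0$.
\end{definition}

We may always take $R$ large. Then only large $k$ occur, and the ratio of two distinct numbers $U_l$ with $R\mid l$ exceeds any given constant. We use this without further mention.

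Constructible sets are closed under union, intersection, sumset, multiplication by a positive integer, and translation within $\N$. Finite sets are constructible. So is $\Sq$, by Theorem \ref{th:theta}; its indicator series is $\chi=(1+\theta)/2$.

Let $x_k=\bigl((2+\sqrt3)^k+(2-\sqrt3)^k\bigr)/2$, so that $U_k=4x_k^2-2$. The solutions in $\N$ of $X^2-(x_r^2-1)Y^2=1$ have $X=x_{rk}$ with $k\ge0$, and all these values occur \cite{Davis}. Hence
\[
\pi_r(x):=\sum_{k\ge1}x^{U_{rk}}=x^{-2}\Bigl(\chi(x^4)\odot\bigl(x^4\chi(x^{4(x_r^2-1)})\bigr)-x^4\Bigr).
\]
Using $\pi_r$ and $(\pi_r(x^a)-\pi_r(x^b))/(1-x)$, we see that the sequences $\{U_{rk}\}$ and $[aU_{rk},bU_{rk})$ are constructible for all integers $r\ge1$ and $0<a<b$.

\begin{lemma}\label{lem:sync}
Let $S_k\subset[aU_{rk},bU_{rk})$ and $S_k'\subset[a'U_{rk},b'U_{rk})$ be constructible sequences, where $a,b,a',b'$ are positive integers with $\max(b,b')<a+a'$. Then $(S_k+S_k')$ is constructible.
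\end{lemma}

\begin{proof}
Intersect the sumset of the two unions with $\bigcup_{R\mid k}[(a+a')U_{rk},(b+b')U_{rk})$. Sums with equal indices survive. A sum with unequal indices, the larger being $k$, lies in $[U_{rk},(a+a')U_{rk})$ and is removed.
\end{proof}

Fix $M$ as in Theorem \ref{th:pell}, and put $\Lambda=2\,M!$.

\begin{lemma}\label{lem:two}
The sequence $\{4\Lambda U_{2k}+\Lambda U_k\}$ is constructible.
\end{lemma}

\begin{proof}
All indices below are positive multiples of $R$. Intersecting $\{4\Lambda U_{2k}\}_k+\{\Lambda U_j\}_j$ with $\bigcup_k[3\Lambda U_{2k},5\Lambda U_{2k})$ gives the constructible set
\[
S_0=\{\Lambda(4U_{2k}+U_j):j<2k\}.
\]
For $1\le\ell\le M$, let $S_\ell$ be the constructible set of all numbers
\[
\frac\Lambda{2\ell}(a^2-\ell^2-2)+\Bigl(4\Lambda-\frac\Lambda{2\ell}\Bigr)U_{2i'},\qquad a^2\in\bigcup_i[U_{2i},2U_{2i}).
\]
Suppose that such a number equals $\Lambda(4U_{2k}+U_j)\in S_0$. By size, $i\le k$ and $i'\le k$. The first term is then below $\Lambda U_{2k}$, which forces $i'=k$. It follows that $a^2=U_{2k}+2\ell U_j+\ell^2+2$. Conversely, when $j=k$ we may take $a=U_k+\ell$. By Theorem \ref{th:pell}, the intersection $S_0\cap S_1\cap\dots\cap S_M$ is the required set.
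\end{proof}

\subsection{Linear operations}

\begin{definition}[Marker, available sequence]
Let $r$ be a power of $2$. A \emph{marker of level $r$} is a sequence of integers $N_k$ such that $\{N_k\}$ is constructible and $N_k/U_{rk}$ tends to an integer $c\ge4$. A sequence of finite sets $A_k\subset\Z$ is \emph{available with marker $N$} if $A_k=o(N_k)$ uniformly and $(N_k+A_k)$ is constructible. It is \emph{available} if it is available with some marker.
\end{definition}

We identify a sequence of integers with the sequence of their singletons, and we often drop the index $k$. Constants are available. By Lemma \ref{lem:two}, applied to multiples of $r$, the sequence $\Lambda U_{rk}$ is available at level $2r$ whenever $r$ is a power of $2$.

\begin{proposition}\label{prop:linear}
Any finitely many available sequences have a common marker. Moreover:
\begin{enumerate}
\item[(a)] Available sequences are closed under sumset, intersection and multiplication by a positive integer. The available sequences of integers form an additive group $\mathcal G$.
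\item[(b)] If $s,t\in\mathcal G$ and $s\le t$, then $[s,t]$ is available.
\item[(c)] Let $(A_k)$ be available, with $A_k\subset[U_{jk},bU_{jk})$ for large $k$ and fixed positive integers $j,b$. If $T$ is a constructible set, then $(A_k\cap T)$ is available.
\end{enumerate}
\end{proposition}

\begin{proof}
We first work at a single level $r$. If $A$ and $A'$ have markers $N$ and $N'$, Lemma \ref{lem:sync} shows that $N+N'$ is a marker for $A+A'$. Taking one summand to be $\{0\}$, we see that $N+N'$ is a common marker for $A$ and $A'$. Intersections can then be taken directly. The sequence $nA$ has marker $nN$. If the sequence of integers $s$ has marker $N$, then $-s$ has marker $N+s$. This proves (a) at one level.

For (b), let $N$ be a common marker and write $U=U_{rk}$. By Lemma \ref{lem:sync}, the sequences $N+s+[5U,6U)$ and $N+t+[4U,5U]$ are constructible. Their intersection is $N+5U+[s,t]$.

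For (c), add a multiple of $U_{rk}$ to the marker so that its constant satisfies $c>b+1$. Let $T'=T\cap\bigcup_{R\mid l}[U_l,bU_l)$, and intersect $\{N_k\}_{R\mid k}+T'$ with $\bigcup_{R\mid k}(N_k+A_k)$. Suppose that $N_{k'}+\tau=N_k+a$ with $\tau\in T'$ and $a\in A_k$. Then $k'\le k$ by size. If $k'<k$, then $\tau$ lies between $(c-1)U_{rk}$ and $(c+1)U_{rk}$, where $T'$ has no element. So the intersection is $\bigcup_{R\mid k}(N_k+(A_k\cap T))$. The new marker does not depend on $T$.

It remains to raise levels. Let $A$ have a marker $N$ of level $r$, with constant $c>\Lambda$. By (b), the interval $J_k=[\Lambda U_{rk},(c+1)\Lambda U_{rk}]$ is available at level $2r$. Fix a sufficiently divisible $R_1$, and apply (c) to $J_k$ with
\[
T=\bigcup_{R_1\mid k}(N_k+A_k)\qquad\text{and with}\qquad T=\{N_k\}_{R_1\mid k}.
\]
For $R_1\mid k$ the two intersections are $N_k+A_k$ and $\{N_k\}$. These sequences are therefore available with one marker $N'$ of level $2r$. Thus $N'+N$ is a marker of level $2r$ for $A$. Repeating this brings any finitely many sequences to the same level.
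\end{proof}

\subsection{Squaring}

\begin{lemma}\label{lem:square}
Let $w\in\mathcal G$ satisfy $w_k\sim\gamma U_{jk}$, where $\gamma>1$ and $j\ge1$. Let $(A_k)$ be an available sequence of sets of positive integers such that $a^2/w_k\to2$ uniformly for $a\in A_k$. Then $\{a^2:a\in A_k\}$ is available.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:linear}, the sequence
\[
\bigl(([w,3w]\cap\Sq)+2A-1\bigr)\cap\Sq
\]
is available, where $2A=\{2a:a\in A\}$. Suppose that $u^2+2a-1=v^2$ with $u,v\ge0$ and $u^2\ge w$. For large $k$ we have $u>a/2$, so $v\ge u+2$ is impossible. Hence $v=u+1=a$. Conversely, $u=a-1$ is allowed for every $a\in A_k$.
\end{proof}

Put $Z=Z_k=2\Lambda U_k$.

\begin{proposition}\label{prop:scale}
Every polynomial in $\Z[Z]$ belongs to $\mathcal G$. If $p\in\Z[Z]$ is nonconstant with positive leading coefficient, and if $A$ is available with $A=o(p)$, then
\[
p\diamond A:=\{2pa+a^2:a\in A\}
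\]
is available.
\end{proposition}

\begin{proof}
Let $s,s'\in\mathcal G$. Choose a power $r$ of $2$ with $s,s'=o(U_{rk})$, and put $u=2\Lambda U_{rk}$. Since $u^2/2=2\Lambda^2(U_{2rk}+2)\in\mathcal G$, Lemma \ref{lem:square} gives
\[
2ss'=(u+s+s')^2-(u+s)^2-(u+s')^2+u^2\in\mathcal G.
\]
We know that $Z/2\in\mathcal G$. By induction $Z^d/2\in\mathcal G$ for all $d\ge1$, which proves the first assertion. If $p$ has leading term $eZ^d$, apply Lemma \ref{lem:square} to $p+A$ with $w=e^2Z^{2d}/2$, and subtract $p^2$.
\end{proof}

The operation $p\diamond A$ multiplies by $2p$, with an error $a^2$ that we shall keep below the digits in use.

\subsection{Proof of Theorem \ref{th:series}}

We may assume that $E$ is nonempty. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Davis}, $E$ is the projection to one coordinate of the set of solutions in natural numbers of a polynomial equation. Introduce unknowns for intermediate values and use $2uv=(u+v)^2-u^2-v^2$. This gives a system of linear equations over $\Z$, with set of integer solutions
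\[
\mathcal L=v_0+\Z v_1+\dots+\Z v_l\subset\Z^{2s},
\]
such that $t\in E$ if and only if some $\mathbf n\in\N^s$ has
\[
n_s=t\qquad\text{and}\qquad v(\mathbf n):=(n_1,n_1^2,\dots,n_s,n_s^2)\in\mathcal L.
\]
We take $v_1,\dots,v_l$ linearly independent. Let $E_k$ be the set of $t$ that have such a witness in $[0,Z_k]^s$. These sets increase to $E$.

\emph{Step 1: digits.} Put $B=Z^4$. Encode a vector $v=(\xi_1,\eta_1,\dots,\xi_s,\eta_s)$ by
\[
\langle v\rangle=\sum_{j=1}^sB^{2j+1}(2B\xi_j+\eta_j).
\]
For large $k$, a nonzero integer vector with entries $O(Z^3)$ has $|\langle v\rangle|\ge B^3=Z^{12}$. Change signs so that each $\langle v_i\rangle$, $i\ge1$, has positive leading coefficient as a polynomial in $Z$. The sequences
\[
V=\sum_{j=1}^sB^{2j+1}\diamond\bigl(B\diamond[0,Z]\bigr),\qquad
V'=2\langle v_0\rangle+\sum_{i=1}^l\langle v_i\rangle\diamond[-Z^3,Z^3]
\]
are available.

The set $V$ consists of one number $2\langle v(\mathbf n)\rangle+O(Z^{10})$ for each $\mathbf n\in[0,Z]^s$. The elements of $V'$ have the form $2\langle v\rangle+O(Z^6)$, where $v\in\mathcal L$ has entries $O(Z^3)$. For large $k$, every $v\in\mathcal L$ with entries bounded by $Z^2$ occurs. Consequently the available sequence
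\[
Y=V\cap\bigl(V'+[-Z^{11},Z^{11}]\bigr)
\]
consists of exactly those elements of $V$ for which $v(\mathbf n)\in\mathcal L$.

\emph{Step 2: forgetting the witness.} Put $p=2B^{2s+2}$ and $J=p/(2Z)$, both in $\Z[Z]$. The element of $Y$ belonging to $\mathbf n$ equals $2pn_s+O(p/Z^2)$. Consecutive squares near $p^2$ are more than $p$ apart. Hence, for large $k$,
\[
(p^2+Y+[-J,J])\cap\Sq=\{(p+t'):t'\in E_k\}^2,
\]
where the right side denotes the set of squares $(p+t')^2$. It follows that
\[
G_k=\{(p+t')^2+2p+1:t'\in E_k\}\qquad\text{and}\qquad H_k=[p^2,2p^2]\cap\Sq
\]
are available. Choose a common marker $N$ and fix a sufficiently divisible $R$. Let $g,h\in\K$ have nonnegative coefficients and supports
\[
G=\bigcup_{R\mid k}(N_k+G_k),\qquad H=\bigcup_{R\mid k}(N_k+H_k).
\]

\emph{Step 3: testing $t$.} Let $R\mid k$ and $Z_k\ge t$. The set $2t+N_k+G_k$ can meet $H$ only in $N_k+H_k$. Moreover
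\[
(p+t')^2+2p+1+2t=(p+t'+1)^2+2(t-t')
\]
is a square exactly when $t'=t$, because $|t-t'|\le Z$. So $2t+N_k+G_k$ meets $H$ if and only if $t\in E_k$.

The numbers in $N_k+G_k$ are bounded by a fixed power of $Z_k$. Hence there is an integer $C$ such that, whenever $Z_k<t$, all elements of $2t+N_k+G_k$ are less than $(t+2)^C$. If $t\notin E$, the set $(2t+G)\cap H$ therefore lies below $(t+2)^C$. If $t\in E$, it is infinite. This is the assertion about \eqref{eq:ft}.\qed

\section{Operational laws for the extended calculator}\label{sec:calc}

The series in $\K$ need not be moment series, and the five operations need not preserve positivity. Both difficulties disappear near the uniform distribution, after a dilation of the variable.

\begin{definition}[Realized series]
A series $F\in x\R[[x]]$ is \emph{realized at scale $q$} if $F(qw)=\psi_\mu(w)$ for some output $\mu$ on $\T$. Let $\W$ be the set of series realized at some rational scale $q>0$.
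\end{definition}

\subsection{Linear operations}

\begin{lemma}\label{lem:W}
The set $\W$ contains every algebraic series in $x\Q[[x]]$. It is closed under rational linear combinations, $\odot$, $\boxtimes$, and the dilations $F(x)\mapsto F(ex)$ with $e\in\Q$. It is also closed under
\[
F\longmapsto T_eF:=\frac1{1-ex}F\Bigl(\frac x{1-ex}\Bigr)\quad(e\in\Q),\qquad F\longmapsto D(F/x),\qquad F\longmapsto D(xF).
\]
\end{lemma}

\begin{proof}
If $F=\sum F_nx^n$ is algebraic, choose $q$ with $\sum|F_n|q^n\le\frac12$. Then $1+2\sum F_nq^n\cos n\vartheta$ is an algebraic density on $\T$ that realizes $F$.

Proposition \ref{prop:laws} gives closure under $\odot$ and $\boxtimes$. Hadamard products with rational series give scalar multiples, dilations and the operator $D$. A Kronecker product with a Poisson kernel, whose moments are $r^n$, lowers the scale by any rational factor $r\in(0,1)$. Two series can thus be realized at one scale and added by (D).

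Now let $\psi(\xi)=F(q\xi)$ and $\varphi=\psi/\xi$ belong to an output, and let $h\in(0,\frac12)$ be rational. Apply the M\"obius map $b_{-h}$. Then take the Kronecker product with the leaf whose moments are $\frac142^{-n}$, or with the one whose moments are $\frac14n2^{-n}$. Finally apply $b_{2h}$. Put
\[
\gamma(w)=b_h\bigl(\tfrac12b_{-2h}(w)\bigr)=\frac{cw}{1-dw},\qquad c=\frac{1-4h^2}{2(1-h^2)},\qquad d=\frac{3h}{2(1-h^2)}.
\]
By Proposition \ref{prop:laws}, the new $\varphi$ is
\[
\tfrac14\gamma^*\varphi\qquad\text{or}\qquad\tfrac14\gamma^*\bigl((v\varphi)'\bigr),\qquad v(\xi)=\frac{(\xi-h)(1-h\xi)}{1-h^2},
\]
plus an explicit rational function over $\Q$ that does not depend on $F$. In the second case we have used the identity $w\,(b_h^*\varphi)(w)=(v\varphi)(b_h(w))$. The rational term can be subtracted within $\W$.

In the first case, choose $h$ so small that $F$ is realized at scale $q=d/c$. We obtain
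\[
w\,\gamma^*\varphi=\frac1{1-dw}F\Bigl(\frac{dw}{1-dw}\Bigr)\in\W.
\]
Thus $\W$ is closed under $T_1$. Conjugating by dilations gives every $T_e$.

In the second case take $h=\frac14$. The series obtained is $T_d$ applied to a dilate of $D(v\varphi)$. Applying $T_{-d}$ and undoing the dilation, we get $D(v\varphi)\in\W$. Since
\[
(1-h^2)\,v\varphi=(1+h^2)\psi-h(\psi/\xi+\xi\psi),
\]
it follows that $qD(F/x)+q^{-1}D(xF)\in\W$. The same holds with $q/2$ in place of $q$. Solving these two linear equations finishes the proof.
\end{proof}

We shall need two special free products. Let $y\in x\R[[x]]$ have $y'(0)\ne0$. By \eqref{eq:box}, forming $y\boxtimes x$, or $y\boxtimes\bigl(x/(1+x)^2\bigr)\inv$, produces the series $Y$ defined by
\begin{equation}\label{eq:A}
Y\bigl(x(1+y)\bigr)=y,\qquad\text{respectively}\qquad Y\bigl(x/(1+y)\bigr)=y.
\end{equation}
The second factor in each product is algebraic. The latter one is the Catalan series.

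\subsection{The logarithm and the shifts}

A Kronecker product of Hermitian matrices supplies a logarithm, multiplied by the constant $\lambda=2/\pi$. To absorb this constant we put
\[
\RR=\{f\in x\R[[x]]:\ f(\lambda^Nx)\in\W\text{ for some }N\in\N\}.
\]
Let $Sf=f/x-f'(0)$ denote the left shift.

\begin{lemma}\label{lem:R}
The set $\RR$ contains $\W$ and $\log(1+x)$. It is closed under rational linear combinations, $\odot$, $\boxtimes$, $f\mapsto xf$ and $f\mapsto Sf$.
\end{lemma}

\begin{proof}
Let $X,X'$ be independent with density $\sqrt2/(\pi(1+u^4))$, and let $Y,Y'$ be independent standard Cauchy variables. Both laws are algebraic. For imaginary $s$,
\[
\mathbb E|XX'|^s=\frac{1-\sin(\pi s/2)}{\cos^2(\pi s/2)},\qquad \mathbb E|Y|^s=\frac1{\cos(\pi s/2)}.
\]
Hence $\mathbb E|YY'|^s-\mathbb E|XX'|^s=\lambda\frac d{ds}\mathbb E|Y|^s$. All these laws are symmetric, so the law of $YY'$ minus that of $XX'$ is $\lambda\log|u|$ times the Cauchy law.

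Apply the Cayley map $u\mapsto(1+iu)/(1-iu)=e^{i\vartheta}$. It takes the Cauchy law to the uniform law, and
\[
\log|u|=\log|\tan(\vartheta/2)|=-2\sum_{n\text{ odd}}\frac{\cos n\vartheta}n.
\]
Subtracting the two resulting moment series gives $F_0=\lambda\operatorname{artanh}x\in\W$.

Next, $T_1DF_0=\lambda x/(1-2x)$. By dilation and Hadamard multiplication, $\W$ is closed under multiplication by $\lambda$. It therefore contains
\[
F_1=\frac{\lambda x^2}{1-x^2}-D(F_0/x)=\lambda\Bigl(\frac{\operatorname{artanh}x}x-1\Bigr)
\]
and
\[
T_1F_1+\frac{\lambda x}{1-x}=\lambda\Bigl(-\frac{\log(1-2x)}{2x}-1\Bigr).
\]
A dilation gives $F_2=\lambda\sum_{n\ge1}x^n/(n+1)\in\W$. For every $F\in\W$ we now have, in turn,
\begin{gather}
\lambda xF=D\bigl(x(F\odot F_2)\bigr)\in\W,\qquad F_3:=\lambda^2x+\lambda xF_2=-\lambda^2\log(1-x)\in\W,\label{eq:shift1}\\
\lambda^2SF=D(F/x)\odot F_3\in\W.\label{eq:shift2}
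\end{gather}

The second operation in \eqref{eq:A} takes $\lambda x$ to $\sum_{n\ge1}\lambda^nx^n$. So $\W$ is closed under dilation by $\lambda$, and the exponent $N$ in the definition of $\RR$ may be increased at will. This gives closure of $\RR$ under rational linear combinations, multiplication by $\lambda$, $\odot$ and $\boxtimes$. By \eqref{eq:shift1},
\[
F_4=\sum_{n\ge1}\lambda^{2n-1}x^n=\lambda x+\lambda x\sum_{n\ge1}\lambda^{2n}x^n\in\W.
\]
Since $(\lambda F)\odot F_4=F(\lambda^2x)$, the set $\RR$ is also closed under division by $\lambda$. The remaining assertions now follow from \eqref{eq:shift1} and \eqref{eq:shift2}, applied to $F=f(\lambda^Nx)$.
\end{proof}

\subsection{Products, quotients and reversion}

Let $\RR_0=\RR\cap\Q[[x]]$.

\begin{theorem}\label{th:sim}
The class $\Q+\RR_0$ is closed under the five operations and contains $\K$.
\end{theorem}

\begin{proof}
Call a pair $(X,Y)$ of series in $x\Q[[x]]$, with $X'(0)\ne0$, \emph{good} if $Y\circ X\inv\in\RR_0$. If $(X,Y)$ is good and $Y'(0)\ne0$, then so are
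\begin{equation}\label{eq:moves}
\bigl(X(1+Y),\,Y\bigr),\qquad\bigl(X/(1+Y),\,Y\bigr),\qquad\bigl(X^2/Y,\,Y\bigr).
\end{equation}
The first two come from \eqref{eq:A}. For the third, the $\boxtimes$-square of $Y\circ X\inv$ gives the good pair $(X^2(1+Y)/Y,Y)$, and we remove the factor $1+Y$ by the second move.

\emph{Products.} Let $y\in\RR_0$ with $y'(0)\ne0$, and put $X=x(1+y)$. Then $(X,y)$ is good. By the right shift, so is $(X,X(1+y))$. The third move gives the good pair $(x,x(1+y)^2)$. A left shift yields $y^2\in\RR_0$. If $y'(0)=0$, apply this to $y+x$. By polarization, $\RR_0$ is closed under products.

\emph{Quotients.} Again let $y'(0)\ne0$, and put
\[
X_1=\frac x{1+y},\qquad y_1=y+X_1^2,\qquad X_2=\frac{X_1}{1+y_1},\qquad y_2=(1+y)(1+y_1)-1.
\]
The pairs $(X_1,y)$, $(X_1,y_1)$ and $(X_2,y_1)$ are good, in turn. Both $X_1=X_2(1+y_1)$ and $y=y_1-X_1^2$ are polynomials in $X_2$ and $y_1$. So $(X_2,y_2)$ is good. Now $y_2'(0)=2y'(0)\ne0$ and $X_2(1+y_2)=x$. The first move gives
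\[
y_2=(1+y)^2-1+\frac{x^2}{1+y}\in\RR_0.
\]
Subtracting $2y+y^2$ and shifting left twice gives $1/(1+y)\in\Q+\RR_0$. If $y'(0)=0$, invert $(1+x)(1+y)$ instead. Division by powers of $x$ is given by left shifts, so all quotients are covered.

\emph{Reversion.} After scaling, let $f=x/(1+y)$ with $y\in\RR_0$. Choose an integer $c$ different from $-y'(0)$ and $-2y'(0)$, and put
\[
y_1=2y+cx,\qquad X_1=\frac x{1+y_1},\qquad 1+y_2=\frac{1+y}{1+y_1}=\frac12\Bigl(1+\frac1{1+y_1}-cX_1\Bigr).
\]
Both $y_1$ and $y_2$ have nonzero linear terms. The pairs $(X_1,y_1)$ and $(X_1,y_2)$ are good. The second move in \eqref{eq:moves} shows that $(f,y_2)$ is good. Finally,
\[
X_1=f(1+y_2),\qquad x=\frac{X_1}{1+2y_2+cX_1}.
\]
Thus $(f,x)$ is good, which means that $f\inv\in\RR_0$.

Sums and Hadamard products are covered by Lemma \ref{lem:R}. The class contains $x$ and $\log(1+x)$, and so it contains $e^x$.
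\end{proof}

\subsection{Proof of Theorem \ref{th:matrices}}

Take $g$, $h$ and $C$ from Theorem \ref{th:series}. By Theorem \ref{th:sim} we have $g,h\in\RR_0$. Fix expressions and scales that witness this; they depend only on $E$.

The right shift of Lemma \ref{lem:R} is an explicit recipe. From an expression and its scale it computes a new expression and a new scale. Given $t$, apply it $2t$ times to $g$. Then take Kronecker products with the expression for $h$ and with the leaf that realizes $x^{(t+2)^C}/(1-x)$ at scale $\frac14$. The output $\mu_t$ satisfies
\[
\psi_{\mu_t}(w)=f_t(\rho w)
\]
for some $\rho>0$. It is uniform exactly when $f_t=0$, that is, when $t\notin E$.\qed

\medskip
The coefficients of $f_t$ are computable rational numbers. A computable bound for the index of the first nonzero moment of $\mu_t$ would therefore decide $E$, as claimed in the introduction.

\section{Some open problems}\label{sec:open}

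\begin{itemize}
\item Our expressions take Kronecker products of unitary matrices. Is equality still undecidable when only Hermitian matrices are allowed, with the four free and classical convolutions on $\R$? The present proof does not cover this case.
\item Is there a zero test for the closure of the algebraic series over $\Q$ under the five operations, without $e^x$? By Furstenberg's theorem on Hadamard products \cite{Furst}, every member of this class is algebraic modulo almost every prime. The theta series is not, so our encoding is unavailable there. Section \ref{sec:calc} avoids this obstacle because M\"obius maps move the point of expansion.
\item How many alternations between free and classical convolution are needed for undecidability? Is there an effective class for expressions with a single alternation?
\end{itemize}

\end{document}
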